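\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\mathrm{s}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\oS}{\overline{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
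\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness and sharp relaxation]{Unconditional uniqueness and the sharp rate of relaxation for Fokker-Planck-Alignment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fokker-Planck-Alignment equation with a smooth local Cucker-Smale kernel on the torus has exactly one weak solution for every probability measure of finite energy. The data may contain vacuum and need not have a density. The solution becomes smooth and positive instantly, and it converges to the Maxwellian in $L^1$ at every exponential rate below the spectral gap of the linearized operator. This range of rates is sharp. We also prove exponential relaxation, at a rate independent of the data, for all entropy solutions of all conservative local models with bounded strength. No regularity or mapping property of the kernel is needed for this.

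The proofs rest on a coupling of characteristics in an intrinsic time and on a dual form of the entropy method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the Fokker-Planck-Alignment equation
\begin{equation}\label{e:FPA}
\p_t f+v\cdot\n_x f=\sigma_0\,\st\,\Delta_v f+\n_v\cdot\big((\st v-\w)f\big),\qquad \sigma_0>0,
\end{equation}
for the distribution of agents with positions in the torus $\Om=L\mathbb{T}^n$ and velocities in $\R^n$. The coefficients are determined by the density $\rho=\int f\dd v$ and the momentum $\rho u=\int vf\dd v$ through a communication kernel $\phi_\rho\geq0$:
\begin{equation}\label{e:sw}
\st(t,x)=\int_\Om\phi_\rho(x,y)\rho(t,y)\dd y,\qquad \w(t,x)=\int_\Om\phi_\rho(x,y)u(t,y)\rho(t,y)\dd y.
\end{equation}
The choice $\phi_\rho(x,y)=\phi(x-y)$ gives a noisy version of the kinetic Cucker-Smale model \cite{CS,HT}. The Maxwellians
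\[
\mu_{\sigma_0,\bar u}=\frac{1}{|\Om|(2\pi\sigma_0)^{n/2}}\,e^{-\frac{|v-\bar u|^2}{2\sigma_0}},\qquad \bar u\in\R^n,
\]
are equilibria. When the kernel has short range, the strength $\st$ vanishes away from the flock, and so does the diffusion.

Relaxation near equilibrium was proved by Duan, Fornasier and Toscani \cite{DFT}. Large classical solutions were treated by Shvydkoy \cite{S-hypo,S-EA}, using Villani's hypocoercivity method \cite{V}. The result closest to ours is \cite[Theorem 1.1]{S}. For the Cucker-Smale kernel and $f_0\in L^\infty\cap L^1(1+|v|^q)$ with $q\geq n+4$, it gives a global weak solution which regularizes, gains Gaussian tails and relaxes exponentially. The rate there depends on the data, and uniqueness is obtained only when $\min\rho_0>0$. The same paper covers other symmetric kernels for which $u\mapsto\w$ is bounded from $L^2(\rho)$ to $L^\infty$, a property called type $(2,\infty)$. For the remaining models it requires small Fisher information. The later large data result of Shvydkoy and Teolis \cite{ST}, for a coupled fluid system, also assumes type $(2,\infty)$ and high moments, and its rate also depends on the data.

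Uniqueness has a second obstruction besides vacuum: the Lipschitz constant of the force $\w-\st v$ grows with $|v|$. The usual remedy is to assume exponential velocity moments. This is done by Bolley, Ca\~nizo and Carrillo \cite{BCC} for constant noise, and by Ha and Wang \cite{HW1,HW2} without noise. The weak solutions of Karper, Mellet and Trivisa \cite{KMT} need only boundedness and second moments, but come without uniqueness.

Our main result removes all of these conditions for the Cucker-Smale kernel and identifies the rate. The number $\lambda_*$ below is the spectral gap of the linearization of \eqref{e:FPA} at the Maxwellian, see Section \ref{ss:lin}. It is positive and depends only on $\Om$, $\phi$ and $\sigma_0$.

\begin{theorem}\label{t:main}
Let $\phi_\rho(x,y)=\phi(x-y)$, where $\phi\in C^\infty(\Om)$ is even and $\phi(x)\geq c_0\one_{|x|<r_0}$ for some $c_0,r_0>0$. Let $f_0$ be a Borel probability measure on $\Om\times\R^n$ with
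\[
\bar u=\int v\dd f_0,\qquad \int|v-\bar u|^2\dd f_0\leq E<\infty .
\]
\begin{enumerate}
\item[(i)] There is exactly one global weak solution of \eqref{e:FPA} with data $f_0$.
\item[(ii)] For $t>0$ it has a density which is $C^1$ in $t$ and $C^\infty$ in $(x,v)$. For every $t_0>0$ and $k\geq0$,
\begin{equation}\label{e:bounds}
f\geq b\,e^{-|v-\bar u|^2/b},\qquad |\n^k_{x,v}f|\leq C_k\jap{v-\bar u}^{N_k}\qquad\text{on }[t_0,\infty)\times\Om\times\R^n,
\end{equation}
with some $b>0$, $C_k$, $N_k$. The entropy is finite for $t>0$, and the entropy law \eqref{e:law} holds with equality on $(0,\infty)$. It holds with equality on $[0,\infty)$ if $f_0$ has finite entropy.
\item[(iii)] For every $\lambda<\lambda_*$,
\begin{equation}\label{e:rate}
\|f(t)-\mu_{\sigma_0,\bar u}\|_{1}\leq C_\lambda e^{-\lambda t},\qquad t>0.
\end{equation}
\item[(iv)] The rate is sharp: there are smooth positive data with Gaussian tails for which
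\[
\lim_{t\to\infty}t^{-1}\log\|f(t)-\mu_{\sigma_0,\bar u}\|_1=-\lambda_* .
\]
\end{enumerate}
The constants in (ii) and (iii) depend on $f_0$ only through $E$.
\end{theorem}

Finite energy is part of the definition of a weak solution in \cite{S}, so (i) is uniqueness in the entire class. In particular, for the data considered in \cite{S} our solution is the one constructed there, and it satisfies the weighted Sobolev bounds proved there.

Our second result, Theorem \ref{t:relax}, concerns general kernels. It gives exponential relaxation for every conservative local protocol of bounded strength, with a rate independent of the data. Regularity, symmetry, type $(2,\infty)$ and higher moments are not assumed. For the three symmetric families of \cite{S}, this extends large data relaxation from $0\leq\gamma\leq\frac12$ to the whole range $0\leq\gamma\leq1$.

We now describe the ideas. A fast agent moves along an almost straight line, and friction mainly changes the parametrization of this line. We therefore compare two characteristics at equal values of the intrinsic time $\tau=\int e^{-\int\st}\dd t$. In this time the characteristic system is Lipschitz uniformly in the initial velocity. The return to physical time costs two powers of the velocity, which is what the energy controls.

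For relaxation we never differentiate the solution in $x$. A small entropy dissipation forces the flock to fill the torus. Once it does, $f$ solves the constant coefficient kinetic Fokker-Planck equation with a control whose cost is bounded by the dissipation. We then estimate the entropy of $\rho$ by testing with the logarithm of a solution of the backward equation. The last step is a form of the variational bound of Bou\'e and Dupuis \cite{BD}. Time-averaged coercivity for kinetic equations was developed in $L^2$ in \cite{AAMN}. For linear Langevin dynamics, Li and Lu \cite{LL} proved a space-time logarithmic Sobolev inequality for controlled equations, building on the optimal transport corrector of Lu \cite{Lu}. Our argument shares their point of view, but uses the explicit Gaussian kernel in place of a corrector. Finally, we reach the sharp rate by transferring the spectral gap from $L^2$ to a space with polynomial weight. This follows the strategy of Gualdani, Mischler and Mouhot \cite{GMM}, carried out here on test functions.

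\subsection{Notation}
We write $\jap v=(1+|v|^2)^{1/2}$ and $z=(x,v)$, and $M$ is the standard Gaussian density on $\R^n$. Measures are written as if they had densities, and $(\varphi,f)=\int\varphi f$. An integral with no domain indicated is taken over all the space and velocity variables of the integrand. The norm $\|\cdot\|_1$ is the total variation norm. Constants $c,C>0$ may change from line to line.

\section{Communication protocols and description of the results}

\subsection{Conservative local protocols}
A protocol is a family of kernels $\phi_\rho\geq0$ indexed by the probability measures $\rho$ on $\Om$. Along solutions we assume that the kernel is measurable in $(t,x,y)$. We use three conditions, each holding almost everywhere with respect to $\rho$ or $\rho\otimes\rho$:
\begin{equation}\label{e:K}
\st\leq\oS,\qquad \st(x)=\int\phi_\rho(y,x)\rho(y)\dd y,\qquad \phi_\rho(x,y)\geq c_0\one_{|x-y|<r_0}.
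\end{equation}
In the terminology of \cite{S-EA,S}, the strength is bounded and the protocol is conservative and local. Every symmetric kernel is conservative. By the Schur test, $\|\w\|_{L^2(\rho)}\leq\oS\|u\|_{L^2(\rho)}$.

Besides the Cucker-Smale kernel, the main examples are
\begin{equation}\label{e:core}
\int_\Om\frac{\psi(x-y')\psi(y-y')}{(\rho*\psi(y'))^\gamma}\dd y',\qquad
\frac{\phi(x-y)}{(\rho*\phi(x))^{\gamma/2}(\rho*\phi(y))^{\gamma/2}},\qquad
\sum_l\frac{g_l(x)g_l(y)}{(\int g_l\rho)^\gamma}.
\end{equation}
Here $0\leq\gamma\leq1$, the kernels $\phi,\psi$ are as in Theorem \ref{t:main}, and $\{g_l\}$ is a finite smooth partition of unity. According to \cite[Section 2]{S}, these are symmetric local regular protocols, so they satisfy \eqref{e:K}. Type $(2,\infty)$ is verified there for $\gamma\leq\frac12$.

\subsection{Weak solutions and entropy}
Set $\cG_t=v\cdot\n_x+\sigma_0\st\Delta_v+(\w-\st v)\cdot\n_v$.

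\begin{definition}
A \emph{weak solution} is a narrowly continuous curve of probability measures $f(t)$, $t\geq0$, with $\int|v|^2f(t)$ locally bounded, such that
\begin{equation}\label{e:weak}
(\varphi(t_2),f(t_2))-(\varphi(t_1),f(t_1))=\int_{t_1}^{t_2}(\p_t\varphi+\cG_t\varphi,f)\dd t
\end{equation}
for all $0\leq t_1<t_2$ and all smooth compactly supported $\varphi$.
\end{definition}

By mollification and a cutoff in $v$, \eqref{e:weak} extends to $\varphi$ of class $C^1$ in $t$ and $C^2$ in $z$ with
$|\varphi|+|\p_t\varphi|+\jap v|\n_z\varphi|+|\n_v^2\varphi|\leq C\jap v^2$.
Testing with $v$ and $|v|^2$ shows that $\bar u=\int vf$ is conserved and that
\begin{equation}\label{e:energy}
\frac{\dd}{\dd t}\int|v|^2f=2n\sigma_0\int\st\rho-\iint\phi_\rho(x,x')|v-v'|^2f(z)f(z')\leq2n\sigma_0\oS .
\end{equation}
The relative entropy is $\cH=\int f\log(f/\mu_{\sigma_0,\bar u})$, and its dissipation is $\cD=\cD_{\rm f}+\cD_{\rm a}$, where
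\[
\cD_{\rm f}=\frac1{\sigma_0}\int\st\,\frac{|\sigma_0\n_vf+(v-u)f|^2}{f},\qquad
\cD_{\rm a}=\frac1{2\sigma_0}\iint\phi_\rho(x,y)|u(x)-u(y)|^2\rho(x)\rho(y).
\]
We set $\cD_{\rm f}=\infty$ unless $f(x,\cdot)$ is weakly differentiable for $\rho$-almost every $x$.

\begin{definition}
An \emph{entropy solution} is a weak solution with $\cH(0)<\infty$ and
\begin{equation}\label{e:law}
\cH(t_2)+\int_{t_1}^{t_2}\cD\dd t\leq\cH(t_1)\qquad\text{for all }0\leq t_1<t_2 .
\end{equation}
\end{definition}

We use one result of \cite{S}. By \cite[Theorem 2.11]{S}, for a local regular protocol every probability density $f_0\in L^\infty\cap L^1(1+|v|^2)$ gives rise to a global weak solution satisfying the entropy equality on $[0,\infty)$. For a conservative protocol this is \eqref{e:law} with equality.

\subsection{Relaxation for large data}

\begin{theorem}\label{t:relax}
Assume \eqref{e:K}. There are $C,\lambda_0>0$, depending only on $n,L,\sigma_0,\oS,c_0,r_0$, such that every entropy solution satisfies
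\[
\tfrac12\|f(t)-\mu_{\sigma_0,\bar u}\|_1^2\leq\cH(t)\leq C\big(e^{\cH(0)}-1\big)e^{-2\lambda_0t},\qquad t\geq0.
\]
\end{theorem}

Together with the existence result just quoted, this gives the following.

\begin{corollary}
Consider any of the protocols \eqref{e:core} with $0\leq\gamma\leq1$. Every probability density $f_0\in L^\infty\cap L^1(1+|v|^2)$ gives rise to a global entropy solution. Every entropy solution converges to $\mu_{\sigma_0,\bar u}$ in $L^1$ at an exponential rate independent of the data.
\end{corollary}

\subsection{The linearized operator}\label{ss:lin}
For the Cucker-Smale kernel put $a=|\Om|^{-1}\int\phi$ and $\mu=\mu_{\sigma_0,0}$. Substituting $f=\mu(1+h)$ in \eqref{e:FPA} and keeping the linear terms gives $\p_th=\cL h$, with
\[
\cL h=-v\cdot\n_xh+a(\sigma_0\Delta_v-v\cdot\n_v)h+\sigma_0^{-1}v\cdot\int\phi(x-x')\,v'h(z')\mu(z')\dd z'.
\]
Both $\cL$ and its adjoint in $L^2(\mu)$ annihilate $1,v_1,\dots,v_n$. Hence the orthogonal complement $\cX$ of these functions is invariant, and we define
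\[
\lambda_*=-\sup\{\re\zeta:\ \zeta\in\operatorname{spec}(\cL|_{\cX})\}.
\]
Lemma \ref{l:lin} shows that the spectrum is discrete and that $0<\lambda_*\leq2a$.

\subsection{Normalization}
The function $\sigma_0^{n/2}f(t/\sqrt{\sigma_0},x,\sqrt{\sigma_0}\,v)$ solves \eqref{e:FPA} with $\sigma_0=1$ and kernel $\phi_\rho/\sqrt{\sigma_0}$. Passing to $f(t,x+\bar ut,v+\bar u)$ makes the momentum vanish. This leaves the Cucker-Smale kernel unchanged. For a general protocol it translates the kernel at each time, which preserves \eqref{e:K}. So from now on
\[
\sigma_0=1,\qquad\bar u=0,\qquad\mu=M(v)/|\Om| .
\]
Section \ref{s:relax} uses only \eqref{e:K}. In Sections \ref{s:wp}, \ref{s:reg} and \ref{s:sharp} the kernel is that of Theorem \ref{t:main}, and $\oS=\|\phi\|_\infty$.

\section{Existence and uniqueness of weak solutions}\label{s:wp}

\subsection{Frozen coefficients}
Let $\mathbf c=(\theta,\w)$ be a pair of functions on $[0,T]\times\Om$, with $\theta\geq0$ playing the role of $\sqrt\st$. We call $\mathbf c$ \emph{$K$-admissible} if both functions are bounded by $K$ and $K$-Lipschitz in $(t,x)$. The system
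\begin{equation}\label{e:SDE}
\dd X=V\dd t,\qquad \dd V=\big(\w(t,X)-\theta^2(t,X)V\big)\dd t+\sqrt2\,\theta(t,X)\dd B
\end{equation}
then has locally Lipschitz coefficients of linear growth. It has a global solution $Z=(X,V)$, which is unique pathwise and in law.

For a curve $g$ of probability measures we write $\st_g,\w_g$ for the coefficients \eqref{e:sw} that it generates. If $g$ is the law of \eqref{e:SDE} with $g(0)=f_0$, we set $\Gamma(\mathbf c)=(\sqrt{\st_g},\w_g)$.

\begin{lemma}\label{l:adm}
Let $g$ satisfy \eqref{e:weak} on $[0,T]$ with given coefficients $0\leq\st\leq\oS$, $|\w|\leq\oS\sqrt{E_1}$, and suppose that $\int|v|^2g\leq E_1$. Then $\st_g,\w_g$ obey the same two bounds, and $(\sqrt{\st_g},\w_g)$ is $K$-admissible with $K=K(E_1,\phi)$.
\end{lemma}

\begin{proof}
The two bounds are immediate. Since $\phi\geq0$, Taylor's formula gives $|\n\phi|^2\leq2\|\n^2\phi\|_\infty\phi$. In particular $\sqrt\phi$ is Lipschitz. By the Cauchy-Schwarz inequality,
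\[
|\n\st_g(y)|+|\p_t\st_g(y)|\leq\int|\n\phi(y-x)|(1+|v|)\,g\leq C(1+E_1)^{1/2}\sqrt{\st_g(y)} .
\]
So $\sqrt{\st_g}$ is Lipschitz. Clearly $|\n\w_g|\leq C\sqrt{E_1}$. Testing with $\phi(y-x)v$ gives $|\p_t\w_g|\leq C(1+E_1)$.
\end{proof}

The coefficients of any weak solution $f$ are therefore admissible on bounded time intervals. We apply the superposition principle \cite[Theorem 2.5]{Tr}: a narrowly continuous probability solution of a Fokker-Planck equation, whose drift and diffusion are integrable against $f(t)\dd t$, is the curve of marginals of a solution to the associated martingale problem. It follows that $f(t)$ is the law of \eqref{e:SDE}. Conversely, It\^o's formula shows that every fixed point of $\Gamma$ gives a weak solution. Thus weak solutions correspond exactly to admissible fixed points of $\Gamma$.

\subsection{Coupling in intrinsic time}

\begin{proposition}\label{p:stab}
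Let $\mathbf c,\mathbf c'$ be $K$-admissible on $[0,T]$, and let $\int|v|^2f_0\leq E$. Then for $t\leq T$,
\begin{equation}\label{e:stab}
\|\Gamma(\mathbf c)(t)-\Gamma(\mathbf c')(t)\|_\infty^2\leq C(K,T,E,\phi)\int_0^t\|\mathbf c(r)-\mathbf c'(r)\|_\infty^2\dd r.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and denote the integral on the right by $\Delta^2$. We first fix the initial point $(x_0,v_0)$. Until the last step, constants do not depend on it.

\noindent\underline{\emph{The time change.}} Let $W$ be a Brownian motion. Consider the system for $\Xi=(\Theta,A,Y,U)$ in a new time $\tau$:
\begin{equation}\label{e:tau}
\dd\Theta=A\dd\tau,\quad \dd A=A^2\theta^2\dd\tau,\quad \dd Y=U\dd\tau,\quad \dd U=A^2\w\dd\tau+\sqrt2A^{3/2}\theta\dd W,
\end{equation}
with $\Xi_0=(0,1,0,0)$. Here $\theta$ and $\w$ are evaluated at $(\Theta,\,x_0+v_0\tau+Y)$. As long as $\Theta\leq T$ we have $A=\exp\int\theta^2\dd\Theta\in[1,e^{K^2T}]$. We may therefore truncate $A$ to this interval in the coefficients, and extend $\mathbf c$ as a constant in time outside $[0,T]$. The system becomes globally Lipschitz in $\Xi$, \emph{uniformly in $(x_0,v_0)$}.

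Let $\eta_r$ be the time at which $\Theta=r$. It is a stopping time, and $\eta_r\leq r$ since $A\geq1$. Put
\[
\hat Z_\tau=(\hat X_\tau,\hat V_\tau)=\big(x_0+v_0\tau+Y_\tau,\ (v_0+U_\tau)/A_\tau\big).
\]
Then $\dd\hat X=\hat V\dd\Theta$ and $\dd\hat V=(\w-\theta^2\hat V)\dd\Theta+\sqrt2\,\theta A^{1/2}\dd W$. By L\'evy's characterization, $B_r=\int_0^{\eta_r}A^{1/2}\dd W$ is a Brownian motion. Hence $Z_r=\hat Z_{\eta_r}$ solves \eqref{e:SDE} on $[0,T]$.

\noindent\underline{\emph{Comparison in the time $\tau$.}} Construct $\Xi'$ from $\mathbf c'$ with the same $W$. Write $\eta=\eta_t$, $\eta'=\eta'_t$ and $\kappa=\eta\wedge\eta'$. The term $v_0\tau$ is the same in both systems. So the coefficients of the two systems differ by at most
\[
C|\Xi-\Xi'|+C\|\mathbf c(\Theta)-\mathbf c'(\Theta)\|_\infty .
\]
Since $\dd\tau\leq\dd\Theta$, we have $\int_0^\kappa\|\mathbf c(\Theta)-\mathbf c'(\Theta)\|_\infty^2\dd\tau\leq\Delta^2$. The Burkholder-Davis-Gundy and Gr\"onwall inequalities give $\E|\Xi_\kappa-\Xi'_\kappa|^4\leq C\Delta^4$. At time $\kappa$ one of the clocks $\Theta,\Theta'$ shows $t$, and the other runs at speed at least one. Thus $|\eta-\eta'|\leq|\Theta_\kappa-\Theta'_\kappa|$. Set
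\[
Q=|\Xi_\kappa-\Xi'_\kappa|+|\eta-\eta'|,\qquad R=\jap{v_0}+\sup_{\tau\leq T}\big(|U_\tau|+|U'_\tau|\big).
\]
The equation for $U$ has bounded coefficients, so we have shown that
\begin{equation}\label{e:QR}
\E Q^4\leq C\Delta^4,\qquad \E R^4\leq C\jap{v_0}^4 .
\end{equation}

\noindent\underline{\emph{Return to physical time.}} Both $\hat X$ and $\hat X'$ have speed at most $R$, so $|X_t-X'_t|\leq RQ$. By \eqref{e:QR},
\begin{equation}\label{e:X}
\E|X_t-X_t'|^2\leq C\jap{v_0}^2\Delta^2 .
\end{equation}
Next let $\psi(z)=\phi(y-x)v$, with $y\in\Om$ fixed. Directly from the formula for $\hat Z$, we have $|\psi(\hat Z_\kappa)-\psi(\hat Z'_\kappa)|\leq CRQ$. By It\^o's formula, $\psi(\hat Z_\tau)$ is the sum of a martingale and a process with derivative bounded by $CR^2$. Optional stopping gives $|\E\psi(\hat Z_\eta)-\E\psi(\hat Z_\kappa)|\leq C\,\E R^2Q$, and the same holds for $\hat Z'$. Consequently
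\begin{equation}\label{e:psi}
|\E\psi(Z_t)-\E\psi(Z'_t)|\leq C\jap{v_0}^2\Delta .
\end{equation}

Now let $(x_0,v_0)$ have law $f_0$ and be independent of $W$, and let $g,g'$ be the laws of $Z,Z'$. Integrating \eqref{e:psi} gives $|\w_g-\w_{g'}|\leq C(1+E)\Delta$ at time $t$. Also, $\sqrt{\st_g(t,y)}$ is the $L^2$-norm of the random variable $\sqrt\phi(y-X_t)$. Since $\sqrt\phi$ is Lipschitz, \eqref{e:X} gives $|\sqrt{\st_g}-\sqrt{\st_{g'}}|\leq C(1+E)^{1/2}\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(i)}
Uniqueness follows from \eqref{e:stab} and Gr\"onwall's lemma, applied to two fixed points of $\Gamma$.

For existence let $E_1=E+1$, and take $K$ from Lemma \ref{l:adm}. Consider the $K$-admissible pairs with $\theta^2\leq\oS$ and $|\w|\leq\oS\sqrt{E_1}$. They form a complete metric space under the uniform norm. For such a pair,
\[
\frac{\dd}{\dd t}\E|V|^2\leq2\oS\sqrt{E_1}\,(\E|V|^2)^{1/2}+2n\oS,
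\]
so $\E|V|^2\leq E_1$ on an interval $[0,T]$ with $T=T(E)>0$. By Lemma \ref{l:adm}, $\Gamma$ maps this space into itself. By \eqref{e:stab}, some iterate of $\Gamma$ is a contraction. This gives a solution on $[0,T]$, and \eqref{e:energy} allows us to continue it for all time. \qed

\begin{lemma}\label{l:comp}
Every sequence of weak solutions with $\int|v|^2f^j(0)\leq E$ has a subsequence that converges narrowly, for each $t\geq0$, to a weak solution with the same bound. The coefficients converge locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{e:energy} and \eqref{e:weak}, on bounded intervals the curves are tight and equicontinuous, and $|v|$ is uniformly integrable. A subsequence therefore converges for each $t$, together with its coefficients. By Lemma \ref{l:adm} the coefficients converge locally uniformly, and we can pass to the limit in \eqref{e:weak}.
\end{proof}

In view of uniqueness, solutions thus depend continuously on the data on sets of bounded energy.

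\section{Entropic relaxation}\label{s:relax}

In this section $f$ is an entropy solution for a protocol satisfying \eqref{e:K}. Constants depend only on $n,L,\oS,c_0,r_0$. Put
\[
J=\n_vf+(v-u)f,\qquad \cI=\int\frac{|\n_vf+vf|^2}{f}=\int\frac{|J|^2}{f}+\int|u|^2\rho .
\]
We use Pinsker's inequality $\|p-q\|_1^2\leq2\int p\log(p/q)$ and the Gaussian logarithmic Sobolev inequality.

\subsection{Thickness from small dissipation}
Fix a cover of $\Om$ by open balls $B_1,\dots,B_N$ of radius $r_0/4$. Locality gives $\st\geq c_0\rho(B_j)$ $\rho$-almost everywhere on $B_j$. As in \cite{KMT} and \cite[Section 2.2]{S}, it follows that
\begin{equation}\label{e:cover}
\int\frac\rho\st\leq\frac N{c_0}.
\end{equation}

\begin{lemma}\label{l:thick}
There are $\e_0,m_0>0$ with the following property. If $t\geq2$ and $\int_{t-2}^t\cD\leq\e_0$, then $\rho(t)(B_j)\geq m_0$ for all $j$, and $\cI(t)\leq C\cD(t)$.
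\end{lemma}

\begin{proof}
Write the equation as $\p_tf+v\cdot\n_xf=\n_v\cdot F$, with $F=\st J+(\st u-\w)f$. We have
\[
|\st u-\w|^2(x)\leq\st(x)\int\phi_\rho(x,y)|u(x)-u(y)|^2\rho(y)\dd y .
\]
Therefore $\|F\|_1^2\leq\int|F|^2/f\leq4\oS\cD$.

Choose $r\in[t-2,t-1]$ with $\cD(r)\leq\e_0$. Apply the logarithmic Sobolev and Pinsker inequalities to $f(r,x,\cdot)/\rho(r,x)$, and then use \eqref{e:cover}. At time $r$ we obtain
\[
\|f-\rho M(v-u)\|_1\leq\int_\Om\Big(\rho\int_{\R^n}\frac{|J|^2}f\dd v\Big)^{1/2}\dd x\leq\Big(\int\frac\rho\st\Big)^{1/2}\cD_{\rm f}^{1/2}\leq C\sqrt{\e_0}.
\]
Fix nonzero smooth functions $0\leq\psi_j\leq\one_{B_j}$. Periodized Gaussians with variance in $[1,4]$ are bounded below. So there is $m_0>0$ such that
\[
\int_{\R^n}\psi_j(x+\ell v)M(v-u')\dd v\geq2m_0\qquad\text{for all }j,\ x\in\Om,\ u'\in\R^n,\ \ell\in[1,2].
\]
The test function $\psi_j(x+(t-\tau)v)$, $r\leq\tau\leq t$, solves the free transport equation. It gives
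\[
\rho(t)(B_j)\geq\int\psi_j(x+(t-r)v)f(r)-C\int_r^t\|F\|_1\dd\tau\geq2m_0-C\sqrt{\e_0}\geq m_0,
\]
if $\e_0$ is small.

We now work at time $t$. Since $\st\geq c_0m_0$ $\rho$-almost everywhere, $\int|J|^2/f\leq C\cD_{\rm f}$. Let $u_j$ be the $\rho$-average of $u$ over $B_j$. If $B_i\cap B_j\neq\emptyset$, then $|x-y|<r_0$ on $B_i\times B_j$, and hence
\[
\int_{B_i}\int_{B_j}|u(x)-u(y)|^2\rho(x)\rho(y)\leq\frac{2\cD_{\rm a}}{c_0}.
\]
By Jensen's inequality, $\int_{B_j}|u-u_j|^2\rho$ and $|u_i-u_j|^2$ are both at most $C\cD_{\rm a}$. Any two balls are joined by a chain of intersecting balls. As $\int u\rho=0$, we conclude that $\int|u|^2\rho\leq\int|u-u_1|^2\rho\leq C\cD_{\rm a}$.
\end{proof}

\subsection{Comparison with constant coefficients}
For a constant $a>0$ let $\cA=v\cdot\n_x+a(\Delta_v-v\cdot\n_v)$. The semigroup $P_t=e^{t\cA}$ has invariant measure $\mu$ and is given by
\begin{equation}\label{e:P}
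P_th(x,v)=\E\,h(x+\alpha_tv+\xi_t,\ e^{-at}v+\nu_t),\qquad\alpha_t=\frac{1-e^{-at}}a .
\end{equation}
Here $(\xi_t,\nu_t)=\sqrt{2a}\int_0^t(\alpha_r,e^{-ar})\dd B_r$ is a nondegenerate centered Gaussian vector. The variance of $\xi_t$ tends to infinity, and $\nu_t$ has covariance $(1-e^{-2at})I$. Equation \eqref{e:FPA} can be written as
\begin{equation}\label{e:G}
\p_tf+v\cdot\n_xf=a\n_v\cdot(\n_vf+vf)+\n_v\cdot G,\qquad G=(\st-a)(\n_vf+vf)-\w f .
\end{equation}

\begin{lemma}\label{l:dual}
For every bounded measurable $\psi$ and $t_1<t_2$,
\begin{equation}\label{e:dual}
(\psi,f(t_2))\leq\big(\log P_{t_2-t_1}e^\psi,f(t_1)\big)+\frac1{4a}\int_{t_1}^{t_2}\!\!\int\frac{|G|^2}f\dd t .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the last integral is finite. Since $f(t_2)$ and the kernel of $P_t$ have densities, bounded approximation reduces the claim to smooth $\psi$ with bounded derivatives. Then $h=\log P_{t_2-t}e^\psi$ is an admissible test function, and $\p_th+\cA h=-a|\n_vh|^2$. By \eqref{e:G},
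\[
\frac{\dd}{\dd t}(h,f)=-a\int|\n_vh|^2f-\int\n_vh\cdot G\leq\frac1{4a}\int\frac{|G|^2}f .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:relax}}
Take $a=\oS$, so that $\int|G|^2/f\leq C\cI$. The periodized density of $\xi_t$ converges uniformly to $|\Om|^{-1}$. So there is $T_0$ such that, for every $\varrho=\varrho(x)\geq0$ with mean one,
\begin{equation}\label{e:mix}
\|P_t\varrho-1\|_\infty\leq\frac1{4|\Om|}\int_\Om|\varrho-1|\dd x,\qquad t\geq T_0 .
\end{equation}
Let $T=T_0+3$ and $d=\cH(0)-\cH(T)$, so that $d\geq\int_0^T\cD$. We claim that
\begin{equation}\label{e:drop}
d\geq c\min\{1,\cH(0)\}
\end{equation}
for some $c\in(0,1)$.

We may assume $d\leq\e_0$. Lemma \ref{l:thick} then gives $\cI\leq C\cD$ on $[2,T]$. Choose $t\in[T-1,T]$ with $\cD(t)\leq d$, and put $\varrho=|\Om|\rho(t)$. We apply \eqref{e:dual} on $[2,t]$ with $e^\psi=\min\{\max\{\varrho,1/j\},j\}$ and let $j\to\infty$. The kernel of $P_{t-2}$ acting on functions of $x$ is bounded, so $P_{t-2}e^\psi$ converges uniformly. Using $\log y\leq y-1$ and the invariance of $\mu$, we get
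\[
\int_\Om\rho(t)\log\varrho\leq(P_{t-2}\varrho-1,\,f(2)-\mu)+Cd .
\]
By \eqref{e:mix}, Pinsker's inequality and the monotonicity of $\cH$, the first term on the right is at most
\[
\tfrac14\|f(t)-\mu\|_1\|f(2)-\mu\|_1\leq\tfrac12\cH(0).
\]
The rest of the entropy is bounded by the logarithmic Sobolev inequality:
\[
\cH(t)-\int_\Om\rho(t)\log\varrho=\int f\log\frac f{\rho M}\leq\tfrac12\cI(t)\leq Cd .
\]
Altogether $\cH(0)-d=\cH(T)\leq\cH(t)\leq\frac12\cH(0)+Cd$. This proves \eqref{e:drop}.

If $\cH(0)\geq1$, then \eqref{e:drop} gives $e^{\cH(T)}-1\leq e^{-c}(e^{\cH(0)}-1)$. If $\cH(0)\leq1$, then $\cH(T)\leq(1-c)\cH(0)$, and the same inequality follows by convexity. We iterate over consecutive intervals of length $T$. Since $\cH$ is non-increasing and $\cH\leq e^{\cH}-1$, the theorem follows with $2\lambda_0=c/T$. \qed

\section{Gain of positivity and hypoellipticity}\label{s:reg}

We return to the Cucker-Smale kernel and prove Theorem \ref{t:main}(ii). Let $f$ be a weak solution with $\int|v|^2f_0\leq E$.

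\subsection{The strength becomes positive}
We need the elementary half of the support theorem of Stroock and Varadhan \cite{SV}, for Lipschitz coefficients.

\begin{lemma}\label{l:supp}
Let $\mathbf c$ be admissible, and let $\beta$ be a Lipschitz path with $\beta(0)=0$. Let $z(t)=(x(t),v(t))$ solve \eqref{e:SDE} with $B$ replaced by $\beta$. If $z(0)$ belongs to the support of the law of $Z_0$, then $z(t)$ belongs to the support of the law of $Z_t$. The same holds if the sign of the term $\theta^2V$ is reversed.
\end{lemma}

\begin{proof}
For $0<\e<1$ the event $\{|Z_0-z(0)|<\e,\ \sup_{[0,T]}|B-\beta|<\e\}$ has positive probability. The path $\theta(t,X_t)$ has derivative bounded by $K(1+|V_t|)$. So on this event an integration by parts gives
\[
\Big|\int_0^t\theta(r,X_r)\dd(B-\beta)\Big|\leq C\e\Big(1+\int_0^t|V_r|\dd r\Big).
\]
Write $\theta^2(X)V-\theta^2(x)v=\theta^2(X)(V-v)+(\theta^2(X)-\theta^2(x))v$. Since $v(t)$ and $\dot\beta$ are bounded, we get $|Z_t-z(t)|\leq C\e+C\int_0^t|Z_r-z(r)|\dd r$. Hence $|Z_t-z(t)|\leq C\e$ on this event.
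\end{proof}

\begin{lemma}\label{l:spos}
For $0<t_0<T$ we have $\st\geq c(E,t_0,T)>0$ on $[t_0,T]\times\Om$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:comp} it suffices to show that $\st(t_1,x_1)>0$ for every solution, every $t_1>0$ and every $x_1$. Pick $(x_0,v_0)\in\supp f_0$ and a smooth curve $\gamma$ with $\gamma(0)=x_0$, $\dot\gamma(0)=v_0$ and $\gamma(t_1)=x_1$. By locality, $\st(0,x_0)>0$.

Suppose that $\st(t,\gamma(t))$ has a first zero $t_*\in(0,t_1]$. For $t'<t_*$ use the control $\dot\beta=(\ddot\gamma-\w+\st\dot\gamma)/\sqrt{2\st}$ along $\gamma$ on $[0,t']$, and $\dot\beta=0$ afterwards. The controlled path follows $\gamma$ until time $t'$. After that its velocity is bounded independently of $t'$. For $t'$ close to $t_*$ we thus have $|x(t_*)-\gamma(t_*)|<r_0$. Lemma \ref{l:supp} gives $x(t_*)\in\supp\rho(t_*)$. By locality $\st(t_*,\gamma(t_*))>0$, a contradiction.
\end{proof}

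\subsection{Regularization}
The coefficients have limited regularity in time, so we do not appeal to H\"ormander's theorem. Instead we iterate the gain of one third of a derivative found by Bouchut \cite{B}, of which we include a short proof.

\begin{lemma}\label{l:smooth}
On $[t_0,T]\times\Om\times\R^n$ the measure $f$ has a density which is $C^1$ in $t$ and $C^\infty$ in $z$. It satisfies $|\n^k_zf|\leq C_k(E,t_0,T)\jap v^{N_k}$.
\end{lemma}

\begin{proof}
We work on the interval $(t_0/2,T+1)$. There $\st\geq c$, and all $x$-derivatives of $\st$ and $\w$ are bounded. Let $\mathcal T=\p_t+v\cdot\n_x$. Take a smooth compactly supported cutoff $\chi=\chi(t,v-v_0)$. Then $F=\chi f$ solves
\begin{gather*}
\mathcal TF=\st\Delta_vF+\n_v\cdot G_1+G_0,\\
G_1=\big(\chi(\st v-\w)-2\st\n_v\chi\big)f,\qquad G_0=\big(\p_t\chi+\st\Delta_v\chi-(\st v-\w)\cdot\n_v\chi\big)f .
\end{gather*}
Let $\|\cdot\|_{(r)}$ denote the norm of $L^2_tH^r_z$. We claim that for every $r\in\R$,
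\begin{equation}\label{e:gain}
\|F\|_{(r+1/3)}\leq C_r\mathcal M,\qquad\mathcal M=\|F\|_{(r)}+\|G_0\|_{(r)}+\|G_1\|_{(r)},
\end{equation}
with $C_r$ independent of $v_0$.

Suppose $\mathcal M<\infty$, and let $\Lambda=\jap{D_z}^r\jap{\e D_z}^{-2}$. The commutator $[\Lambda,v\cdot\n_x]$ is a Fourier multiplier, bounded from $H^r$ to $L^2$. The commutator $[\Lambda,\st]$ is bounded from $H^{r-1}$ to $L^2$. Both bounds are uniform in $\e\in(0,1)$. Hence $q=\Lambda F$ satisfies
\[
\mathcal Tq=\n_v\cdot(\st\n_vq+G_1')+G_0',\qquad \|q\|_{(0)}+\|G_0'\|_{(0)}+\|G_1'\|_{(0)}\leq C\mathcal M .
\]
Both $q$ and $vq$ lie in $L^2_tH^2_z$ and have compact support in time. We may therefore test with $q$, which gives $\|\n_vq\|_{(0)}\leq C\mathcal M$. Consequently $\|\mathcal Tq\|_{L^2_{t,x}H^{-1}_v}\leq C\mathcal M$.

In Fourier variables $(k,\omega)$ dual to $(x,v)$ we have $\mathcal T=\p_t-k\cdot\n_\omega$. Let $m=\arctan(k\cdot\omega/|k|^{4/3})$, with $m=0$ for $k=0$. Considering separately the cases $|\omega|\leq|k|^{1/3}$ and $|\omega|>|k|^{1/3}$, we see that $|k|^{2/3}\leq2k\cdot\n_\omega m+|\omega|^2$. Integrating in $t,\omega$ and summing in $k$, we also have
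\[
\frac12\int(k\cdot\n_\omega m)|\hat q|^2=\re\int m\,\overline{\hat q}\,\widehat{\mathcal Tq}\leq C\mathcal M^2 .
\]
Thus $\|q\|_{(1/3)}\leq C\mathcal M$. Letting $\e\to0$ proves \eqref{e:gain}.

Probability measures are bounded in $H^{-n-1}_z$. Moreover $\mathcal M\leq C\jap{v_0}\|\tilde\chi f\|_{(r)}$ for any cutoff $\tilde\chi$ equal to one on the support of $\chi$. Iterating \eqref{e:gain} with nested cutoffs bounds every norm $\|\chi f\|_{(r)}$ by a power of $\jap{v_0}$. The equation gives the same for $\p_t(\chi f)$. Sobolev embedding now yields the stated bounds and the continuity of $\n_z^kf$. Finally, $\p_tf$ is continuous by the equation.
\end{proof}

\subsection{Entropy law}
We first check that $f>0$ for $t>0$. For such times,
\begin{equation}\label{e:nondiv}
\mathcal Kf=n\st f\geq0,\qquad\mathcal K=\p_t+v\cdot\n_x-\st\Delta_v-(\st v-\w)\cdot\n_v .
\end{equation}
Fix $(t,z)$. Let $Z^*_r$, $0\leq r\leq t/2$, start from $z$ and solve
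\[
\dd X^*=-V^*\dd r,\qquad\dd V^*=(\st V^*-\w)\dd r+\sqrt{2\st}\dd B,
\]
with coefficients evaluated at $(t-r,X^*)$. By \eqref{e:nondiv}, $f(t-r,Z_r^*)$ is a non-negative local supermartingale. Hence $f(t,z)\geq\E f(t/2,Z^*_{t/2})$. Since $\st>0$, every smooth curve in $\Om$ with the right initial position and velocity is a controlled path. Lemma \ref{l:supp}, applied to $(X^*,-V^*)$, shows that $Z^*_{t/2}$ has full support. As $f(t/2)$ is continuous and not identically zero, $f(t,z)>0$.

The function $\Phi=f\log f$ therefore solves, in the classical sense,
\[
\p_t\Phi+v\cdot\n_x\Phi=\st\Delta_v\Phi+\n_v\cdot\big((\st v-\w)\Phi\big)-\st\frac{|\n_vf|^2}f+n\st f .
\]
On $[t_0,T]$, Lemma \ref{l:smooth} gives $|\Phi|\leq C\jap v^2f+Ce^{-|v|^2/2}$. In particular,
\begin{equation}\label{e:Hbound}
\cH(t_0)\leq C(E,t_0).
\end{equation}
We integrate the equation for $\Phi$ against a radially non-increasing cutoff $\chi(v/R)$, with $\chi=1$ on the unit ball. The terms with derivatives of the cutoff are bounded by $C\int_{|v|\geq R}|\Phi|$, and so vanish as $R\to\infty$. The Fisher term converges monotonically. Thus
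\[
\frac{\dd}{\dd t}\int f\log f=n\int\st\rho-\int\st\frac{|\n_vf|^2}f
\]
in integrated form. We add one half of the identity in \eqref{e:energy} and use $n\int\st\rho=-\int\st\,v\cdot\n_vf$. This gives
\[
\frac{\dd}{\dd t}\cH=-\int\st\frac{|\n_vf+vf|^2}{f}+\int\w\cdot u\,\rho=-\cD\qquad\text{on }(0,\infty).
\]

Suppose now that $\cH(0)<\infty$. Let $f_0^j$ be the normalized restriction of $f_0$ to $\{f_0\leq j,\ |v|\leq j\}$. The entropies of $f_0^j$ relative to $\mu$ converge to $\cH(0)$. By \cite[Theorem 2.11]{S} and uniqueness, the entropy of the solution $f^j$ relative to $\mu$ is non-increasing on $[0,\infty)$. Lemma \ref{l:comp} and lower semicontinuity give $\cH(t)\leq\cH(0)$. Lower semicontinuity also gives $\liminf_{t\to0}\cH(t)\geq\cH(0)$. So $\cH$ is continuous at $0$, and the entropy equality extends to $t=0$.

\subsection{Uniform bounds and Gaussian tails}
The entropy inequality gives
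\[
\tfrac14\int|v|^2f\leq\cH+\log\int e^{|v|^2/4}\mu .
\]
Together with \eqref{e:Hbound} and \eqref{e:energy}, this shows that $\sup_{t\geq0}\int|v|^2f\leq C(E)$. We can thus restart the solution at any time with the same energy bound. Hence the constants in Lemmas \ref{l:spos} and \ref{l:smooth} do not depend on $T$, and $\w$ is bounded for all time. This proves the upper bounds in \eqref{e:bounds}.

By Lemmas \ref{l:comp} and \ref{l:smooth}, the values at time $t_0$ of solutions with a given energy bound form a family that is compact for locally uniform convergence. Each member is positive. Restarting as above, we find $b=b(E,t_0)>0$ such that $f\geq b$ for $|v|\leq1$ and $t\geq t_0$.

For $t>t_0$ let $\underline f=b\,e^{-\beta(t)|v|^2}$, where $\beta(t)=K(1+(t-t_0)^{-1})$. On $\{|v|\geq1\}$,
\[
\mathcal K\underline f\leq\big(\beta^2/K-4c\beta^2+C\beta\big)|v|^2\underline f<0
\]
if $K$ is large. We have $\underline f\leq f$ for $|v|=1$. Also $\underline f\to0$ uniformly on this set as $t\downarrow t_0$, and as $|v|\to\infty$. So if $f-\underline f$ took a negative value there for some $t\leq T$, it would attain a negative minimum at a point with $|v|>1$ and $t_0<t\leq T$. At that point $\mathcal K(f-\underline f)\leq0$, which contradicts \eqref{e:nondiv}. Hence $f\geq\underline f$. Since $t_0$ is arbitrary, the lower bound in \eqref{e:bounds} follows. This completes the proof of (ii).

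\section{The sharp rate of relaxation}\label{s:sharp}

From now on $a=|\Om|^{-1}\int\phi$ in the definitions of $\cA$, $P_t$ and $G$. Define
\[
\cB h=v\cdot\int\phi(x-x')\,v'h(z')\mu(z')\dd z',\qquad\cN=(\st-a)(\Delta_v-v\cdot\n_v)+\w\cdot\n_v .
\]
Then $\cG_t=\cA+\cN$. The operator $\cA+\cB$ is the adjoint of $\cL$. It is also conjugate to $\cL$ by the reflection $v\mapsto-v$, so the two have the same spectrum on $\cX$.

Let $g=f-\mu$. Integration by parts gives $(\cA\varphi,\mu)=0$ and $(\cN\varphi,\mu)=(\cB\varphi,g)$. Therefore
\begin{equation}\label{e:g}
\frac{\dd}{\dd t}(\varphi,g)=\big((\p_t+\cA+\cB+\cN)\varphi,\,g\big).
\end{equation}

\subsection{Linear estimates}
Let $S_t=e^{t(\cA+\cB)}$. For $h\in C^2$ put
\[
|h|_2(z)=\max_{k\leq2}|\n_z^kh(z)|,\qquad\|h\|_\star=\sup_z\jap v^{-1}|h|_2(z).
\]

\begin{lemma}\label{l:lin}
We have $0<\lambda_*\leq2a$, and $\cA+\cB$ has an eigenfunction in $\cX$ whose eigenvalue has real part $-\lambda_*$. This eigenfunction is $C^2$ and satisfies $|h|_2\leq C\jap v^3$. Moreover, for $0<\lambda<\lambda_*$ and $h\in\cX\cap C^2$,
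\begin{equation}\label{e:lin}
\|S_th\|_{L^2(\mu)}\leq Ce^{-\lambda t}\|h\|_\star,\qquad|S_th|_2\leq C\jap v^3e^{-\lambda t}\|h\|_\star .
\end{equation}
\end{lemma}

\begin{proof}
We begin with bounds on $P_t$. Differentiating \eqref{e:P} gives $|P_th|_2\leq CP_t|h|_2$ uniformly in $t$. Moving the derivatives onto the Gaussian density instead gives $|P_1h|_2^2\leq CP_1|h|^2$. In particular,
\begin{equation}\label{e:Pb}
\|P_th\|_\star\leq C\|h\|_\star,\qquad\|P_1h\|_\star\leq C\|h\|_\infty,\qquad\|\cB h\|_\star\leq C\int|v||h|\,\mu,
\end{equation}
where the last bound is immediate from the definition.

Let $p_t(z,\cdot)$ be the kernel of $P_t$. Conditionally on $\nu_t$, the periodized density of $\xi_t$ is bounded, uniformly for $t$ away from zero. A Gaussian integral in the velocity then gives
\begin{equation}\label{e:HS}
\int\frac{p_t(z,z')^2}{\mu(z')}\dd z'\leq C(t)\exp\Big(\frac{e^{-2at}|v|^2}{1+e^{-2at}}\Big),\qquad\sup_{t\geq1}C(t)<\infty .
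\end{equation}
Set $T(v)=2+a^{-1}\log\jap v$. Writing $P_T=P_{T-1}P_1$, and using \eqref{e:HS} and the invariance of $\mu$, we obtain
\begin{equation}\label{e:point}
|P_Th|_2(z)\leq C\big\||P_1h|_2\big\|_{L^2(\mu)}\leq C\|h\|_{L^2(\mu)}\qquad\text{for }T=T(v).
\end{equation}

The coefficient of $|v|^2$ in \eqref{e:HS} is less than $\frac12$. So $P_t$ is Hilbert-Schmidt on $L^2(\mu)$ for every $t>0$. A bounded perturbation of an immediately compact semigroup is immediately compact. For such a semigroup, the spectrum of the generator consists of eigenvalues, finitely many in each right half-plane, and the growth bound equals the spectral bound; see \cite[Theorem III.1.16 and Section V.3]{EN}. This gives the first inequality in \eqref{e:lin}. The function $|v|^2-n\in\cX$ has eigenvalue $-2a$. Hence $\lambda_*\leq2a$, and the supremum defining $\lambda_*$ is attained.

We next use Duhamel's formula
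\begin{equation}\label{e:duh}
S_th=P_TS_{t-T}h+\int_{t-T}^tP_{t-r}\cB S_rh\dd r,\qquad0\leq T\leq t .
\end{equation}
Differentiate it at a point $z$, and then choose $T=\min\{t,T(v)\}$. The first term is estimated by \eqref{e:point} if $T=T(v)$, and by \eqref{e:Pb} if $T=t$. The integral is estimated by \eqref{e:Pb}. We find
\[
|S_th|_2(z)\leq C\jap ve^{-\lambda(t-T)}\|h\|_\star .
\]
Since $e^{\lambda T}\leq e^{2aT(v)}\leq C\jap v^2$, this proves \eqref{e:lin}. If $h$ is an eigenfunction with eigenvalue $\zeta$ and $\re\zeta\geq-2a$, then \eqref{e:duh} with $t=T=T(v)$ gives $|h|_2\leq C\jap v^3$ in the same way.

It remains to show that $\lambda_*>0$. For such an eigenfunction $h\in\cX$ put $j(x)=\int_{\R^n}vhM\dd v=\int_{\R^n}\n_vh\,M\dd v$. Integration by parts gives
\[
\re\zeta\,\|h\|^2_{L^2(\mu)}=-a\|\n_vh-j\|^2_{L^2(\mu)}-\frac1{2|\Om|^2}\iint\phi(x-y)|j(x)-j(y)|^2 .
\]
If $\re\zeta\geq0$, then $j$ is constant, and $j=0$ because $h\in\cX$. So $h=h(x)$, and the eigenvalue equation reads $v\cdot\n_xh=\zeta h$. This forces $h$ to be constant, hence zero, a contradiction.
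\end{proof}

\subsection{Proof of Theorem \ref{t:main}(iii)}
Fix $0<\lambda<\lambda_*$. Constants may now depend on $E$ and $\lambda$. Since $\|g\|_1\leq2$, we may move the origin of time to $t=1$. By Section \ref{s:reg} and Theorem \ref{t:relax}, for all $t\geq0$ we then have
\begin{equation}\label{e:known}
c\leq\st\leq\oS,\qquad|\w|+\int|v|^2f+\cH\leq C,\qquad\|g\|_1\leq Ce^{-\lambda_0t}.
\end{equation}
Define
\[
\|g\|_{-\star}=\sup_{\|\psi\|_\star\leq1}|(\psi,g)|,\qquad\delta(t)=\|\st-a\|_\infty+\|\w\|_\infty .
\]
The functions $\phi(y-x)$ and $\phi(y-x)v$ have bounded $\star$-norms, so $\delta\leq C\|g\|_{-\star}$.

\noindent\underline{\emph{Velocity tails.}} In \eqref{e:SDE} write $V_t=e^{-\Sigma_t}V_0+Y_t$, where $\Sigma_t=\int_0^t\st(r,X_r)\dd r$ and
\[
\dd Y=(\w-\st Y)\dd t+\sqrt{2\st}\dd B,\qquad Y_0=0 .
\]
Since $|\st-a|\leq\oS\|g\|_1$ is integrable in time, $\Sigma_t\geq at-C$. By \eqref{e:known} and It\^o's formula, $\sup_t\E|Y_t|^p<\infty$ for every $p$. If $|V_t|\geq R\geq1$, then
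\[
|V_t|^2\leq4e^{-2\Sigma_t}|V_0|^2+4|Y_t|^2\one_{|Y_t|\geq R/2}.
\]
Fix $\e>0$ with $4\e<\min\{2a-\lambda,\lambda_0\}$, and set $R(t)=e^{\e t}$. Taking $p$ large, we obtain
\begin{equation}\label{e:tail}
\int_{|v|\geq R(t)}\big(\jap v^2f(t)+\jap v^4\mu\big)\leq Ce^{-2at}.
\end{equation}

\noindent\underline{\emph{Decay in the dual norm.}} Fix $t$ and $h\in\cX$ with $\|h\|_\star\leq1$. For $0\leq r\leq t$ let $h_r=S_{t-r}h$. Let $\chi=\chi_0(v/R(r))$, where the smooth cutoff $\chi_0$ equals one on $|v|\leq1$ and vanishes on $|v|\geq2$. We use $\varphi=\chi h_r$ in \eqref{e:g}. Since $(\p_r+\cA+\cB)h_r=0$,
\[
(\p_r+\cA+\cB)\varphi=h_r(\p_r+\cA)\chi+2a\n_v\chi\cdot\n_vh_r+(1-\chi)\cB h_r-\cB\big((1-\chi)h_r\big).
\]
The first two terms are supported in $R\leq|v|\leq2R$. By \eqref{e:lin} they are bounded by $CR^3e^{-\lambda(t-r)}$. The third is bounded by $C\jap v\one_{|v|\geq R}\,e^{-\lambda(t-r)}$. By \eqref{e:Pb}, \eqref{e:lin} and \eqref{e:tail}, the fourth is bounded by $C\jap ve^{-\lambda(t-r)}e^{-2ar}$. In addition, $|\cN\varphi|\leq C\delta R^4e^{-\lambda(t-r)}$. Pairing with $g$ and using \eqref{e:tail}, we arrive at
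\[
\Big|\frac{\dd}{\dd r}(\varphi,g)\Big|\leq Ce^{-\lambda(t-r)}e^{4\e r}\big(e^{-2ar}+\delta(r)\|g(r)\|_1\big).
\]

At $r=0$ we have $|(\varphi,g)|\leq Ce^{-\lambda t}$. At $r=t$, \eqref{e:tail} shows that $(\varphi,g)$ differs from $(h,g)$ by at most $Ce^{-2at}$. The measure $g$ annihilates $1$ and $v$, and the orthogonal projection onto $\cX$ is bounded in the $\star$-norm. So the supremum over our functions $h$ controls $\|g\|_{-\star}$. With \eqref{e:known}, the locally bounded function $y(t)=e^{\lambda t}\|g(t)\|_{-\star}$ thus satisfies
\[
y(t)\leq C+C\int_0^te^{-(\lambda_0-4\e)r}y(r)\dd r .
\]
Gr\"onwall's lemma gives
\begin{equation}\label{e:weakdecay}
\delta(t)\leq C\|g(t)\|_{-\star}\leq Ce^{-\lambda t}.
\end{equation}

\noindent\underline{\emph{Decay in $L^1$.}} By \eqref{e:known} we have $\cI\leq C\cD+C$, so $\int_t^{t+1}\cI\leq C$. From \eqref{e:G} and \eqref{e:weakdecay} it follows that
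\[
\int_t^{t+1}\!\!\int\frac{|G|^2}f\leq Ce^{-2\lambda t}.
\]
Let $|\psi|\leq1$ and $\kappa=e^{-\lambda t}$. Then $\log P_1e^{\kappa\psi}\leq\kappa P_1\psi+\kappa^2$. Apply Lemma \ref{l:dual} to $\kappa\psi$ on $[t,t+1]$, divide by $\kappa$, and subtract $(\psi,\mu)=(P_1\psi,\mu)$. The result is
\[
(\psi,g(t+1))\leq(P_1\psi,g(t))+Ce^{-\lambda t}.
\]
By \eqref{e:Pb} and \eqref{e:weakdecay}, the right side is at most $Ce^{-\lambda t}$. Taking the supremum over $\psi$ proves \eqref{e:rate}. \qed

\subsection{Proof of Theorem \ref{t:main}(iv)}
Let $h$ be the eigenfunction from Lemma \ref{l:lin}, with eigenvalue $\zeta$, $\re\zeta=-\lambda_*$. It is not a linear combination of $1,v_1,\dots,v_n$. So there is a real function $k\in C_c^\infty\cap\cX$ with $(h,k\mu)\neq0$. Take $f_0=\mu(1+\e k)$ with $\e>0$ small. Constants below do not depend on $\e$.

We have $\cH(0)\leq C\e^2$, so Theorem \ref{t:relax} gives $\|g\|_1\leq C\e e^{-\lambda_0t}$. In particular $\st\geq a/2$ for all $t\geq0$. By It\^o's formula, every velocity moment of $f$ is bounded uniformly in $t$ and $\e$. H\"older's inequality then gives
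\begin{equation}\label{e:interp}
\int\jap v^4|g|\leq C_\eta\|g\|_1^{1-\eta}\qquad\text{for every }\eta\in(0,1).
\end{equation}
The moment bounds also allow us to use $h$ in \eqref{e:g}. For $m(t)=(h,g(t))$ we obtain $\dot m=\zeta m+(\cN h,g)$. By \eqref{e:interp} and part (iii),
\[
|(\cN h,g)|\leq C\Big(\int\jap v^4|g|\Big)^2\leq C\|g\|_1^{2-\eta}\leq C\big(\e e^{-\lambda_0t}\big)^{1+\eta}e^{-(1-2\eta)\lambda t}.
\]
Choose $\eta$ small and $\lambda$ close to $\lambda_*$, so that $\lambda_0+(1-2\eta)\lambda>\lambda_*$. Then
\[
|e^{-\zeta t}m(t)-m(0)|\leq C\e^{1+\eta},\qquad\text{while}\qquad|m(0)|=\e\,|(h,k\mu)| .
\]
For small $\e$ this yields $|m(t)|\geq c\e e^{-\lambda_*t}$ for all $t$. On the other hand, \eqref{e:interp} gives $|m|\leq C_{\eta'}\|g\|_1^{1-\eta'}$ for every $\eta'\in(0,1)$. Hence $\liminf_{t\to\infty}t^{-1}\log\|g(t)\|_1\geq-\lambda_*$. The matching upper bound is (iii). \qed

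\section{Further comments}

The dependence of $C_\lambda$ on $E$ in \eqref{e:rate} cannot be removed. For $f_0=\frac1{2|\Om|}(\delta_{v_0}+\delta_{-v_0})$ we have $\st=a$ and $\w=0$, so the solution is the Ornstein-Uhlenbeck flow. At any fixed time, its distance to $\mu$ tends to $2$ as $|v_0|\to\infty$.

The coupling in Proposition \ref{p:stab} uses neither locality, nor compactness of $\Om$, nor the presence of noise. When $\sigma_0=0$ one can work with $\st$ in place of $\sqrt\st$. The same proof then gives uniqueness of finite energy solutions to the kinetic Cucker-Smale equation on $\R^n$, for any bounded Lipschitz even kernel $\phi\geq0$. This removes the exponential moment from the uniqueness statements of \cite{HW1,HW2}.

Two questions are not settled here. For density-dependent kernels we prove relaxation of every entropy solution, but not uniqueness from data with vacuum. For non-conservative protocols, such as that of Motsch and Tadmor \cite{MT}, the entropy law contains an additional term with no definite sign. Theorem \ref{t:relax} does not apply to them, and we do not know whether all large solutions relax.

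\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack. Variational methods for the kinetic Fokker-Planck equation. \emph{Anal. PDE}, 17, 2024.

\bibitem{BCC} F.~Bolley, J.~A.~Ca\~nizo, and J.~A.~Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.}, 21:2179--2210, 2011.

\bibitem{B} F.~Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.}, 81:1135--1159, 2002.

\bibitem{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{DFT} R.~Duan, M.~Fornasier, and G.~Toscani. A kinetic flocking model with diffusion. \emph{Comm. Math. Phys.}, 300:95--145, 2010.

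\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler, and C.~Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.}, 153, 2017.

\bibitem{HT} S.-Y.~Ha and E.~Tadmor. From particle to kinetic and hydrodynamic descriptions of flocking. \emph{Kinet. Relat. Models}, 1:415--435, 2008.

\bibitem{HW1} S.-Y.~Ha and X.~Wang. On the weak flocking of the kinetic Cucker-Smale model in a fully non-compact support setting. arXiv:2507.07493.

\bibitem{HW2} S.-Y.~Ha and X.~Wang. Weak stability and random mean-field limit of the phase-spatially extended kinetic Cucker-Smale model. arXiv:2607.23906.

\bibitem{KMT} T.~K.~Karper, A.~Mellet, and K.~Trivisa. Existence of weak solutions to kinetic flocking models. \emph{SIAM J. Math. Anal.}, 45:215--243, 2013.

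\bibitem{LL} B.~Li and J.~Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083.

\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.

\bibitem{MT} S.~Motsch and E.~Tadmor. A new model for self-organized dynamics and its flocking behavior. \emph{J. Stat. Phys.}, 144:923--947, 2011.

\bibitem{S-hypo} R.~Shvydkoy. Global hypocoercivity of kinetic Fokker-Planck-Alignment equations. \emph{Kinet. Relat. Models}, 15:213--237, 2022.

\bibitem{S-EA} R.~Shvydkoy. Environmental averaging. \emph{EMS Surv. Math. Sci.}, 11:277--413, 2024.

\bibitem{S} R.~Shvydkoy. Global well-posedness and relaxation for solutions of the Fokker-Planck-Alignment equations. arXiv:2412.20294.

\bibitem{ST} R.~Shvydkoy and T.~Teolis. Unconditional alignment of solutions to the Fokker-Planck-Navier-Stokes system with locally averaged Brinkman force. arXiv:2508.07415.

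\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 333--359, 1972.

\bibitem{Tr} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.}, 21, Paper No.~22, 2016.

\bibitem{V} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
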